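\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\newtheorem{la}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\begin{document}
\title[Baker domains below order one half]{Baker domains for Newton's method\\ below order one half}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the Newton function of an entire function of order less than $\frac12$ can have an invariant Baker domain. In fact, there is $\rho_0<\frac12$ such that every order in $(\rho_0,\infty]$ occurs for an entire function which has no finite asymptotic value and whose Newton function has such a domain. This improves a theorem of Bergweiler, Drasin and Langley. We also show that there are no Baker domains, of any period, if the lower order is less than $\frac1\pi\arctan\frac12$.
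\end{abstract}
\maketitle

\section{Introduction and results}
The Newton function of a nonconstant entire function $f$ is
$$N(z)=N_f(z):=z-\frac{f(z)}{f'(z)}.$$
Its finite fixed points are the zeros of $f$, and all of them are attracting. If $N$ is transcendental, then a component $U$ of its Fatou set is an {\em invariant Baker domain} if $N(U)\subset U$ and the iterates $N^k$ tend to $\infty$ in $U$. We refer to~\cite{Ber93} for the basic theory, and for Baker domains of higher period.

The familiar source of Baker domains is a region in which $f$ decays, so that Newton's method pursues a zero at infinity. Douady asked whether $0$ has to be an asymptotic value of $f$ whenever $N$ has an invariant Baker domain. Buff and R\"uckert~\cite{BR} proved this for Baker domains of parabolic type, and for those of hyperbolic type with sufficiently large modulus. They also showed that a logarithmic singularity over $0$ yields an invariant domain in which $N^k\to\infty$. An asymptotic value $0$ alone does not~\cite{Ber10}.

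Bergweiler, Drasin and Langley~\cite{BDL} answered Douady's question in the negative. For each $\rho\in(\frac12,1)$ they found an entire function $f$ of order $\rho$ which has no finite asymptotic value, although $N$ has an invariant Baker domain. They sketched an extension to non-integer orders $\rho>1$ and to finitely many Baker domains, and left the integer orders open.

Their method cannot pass below order $\frac12$. It produces an integer $q$ for which the entire function $f(z)^q/z$ has the asymptotic value $1$, while by Wiman's theorem a nonconstant entire function of order less than $\frac12$ is unbounded on every curve tending to $\infty$. For the same reason, a transcendental entire function of order less than $\frac12$ is not bounded by a power of $|z|$ on any such curve. One might therefore expect that its Newton function has no Baker domain. We show that this is false, and our construction also covers all larger orders.

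\begin{thm}\label{thm1}
There exists $\rho_0\in(0,\frac12)$ such that for every $\rho\in(\rho_0,\infty]$ there is an entire function $f$ of order $\rho$ which has no finite asymptotic value and whose Newton function $N$ has an invariant Baker domain.

Moreover, if $\ell\in\N$ and $\rho>\ell\rho_0$, then $f$ can be chosen so that $N$ has at least $\ell$ invariant Baker domains. If $\rho=\infty$, it can be chosen so that $N$ has infinitely many.
\end{thm}

Some positive lower bound for the order is necessary.

\begin{thm}\label{thm2}
Let $f$ be a transcendental entire function of lower order less than
$$\frac1\pi\arctan\frac12=0.1475\ldots.$$
Then $N$ has no Baker domain of any period.
\end{thm}

Thus the infimum of the orders for which Baker domains occur lies strictly between $0$ and $\frac12$. We do not determine it, nor do we compute a numerical value for $\rho_0$.

The idea behind Theorem~\ref{thm1} is to make Newton's method move in a direction in which $|f|$ grows exponentially. Let $\varphi(x):=x+i\sin 2\pi x$. Near the sine curve $\varphi(\R)$, the map $\varphi(x)\mapsto\varphi(x+\alpha)$ is the Newton function of some holomorphic function. For suitable $\alpha>0$ the modulus of that function {\em increases} by a fixed factor over each period. In \S\ref{sum} we use Runge's theorem and a theorem of Arnold to obtain the same behavior for a finite sum $E(w)=\sum c_je^{b_jw}$ with $\re b_j>0$. In \S\ref{construction} we replace the exponentials by Mittag-Leffler functions. If $|\arg b_j|<\pi\rho$ for all $j$, a condition which allows $\rho<\frac12$, this gives an entire function $f$ of order $\rho$ which behaves like
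$$z^{(1-\rho)/2}E(z^\rho)$$
near the positive real axis. In \S\ref{newton} we show that, in the coordinate $w=z^\rho$, the Newton functions of $f$ and $E$ differ by $O(|w|^{-2})$. This error is summable along orbits, and we obtain a Baker domain. Asymptotic values are excluded in \S\ref{asymptotic}. The proof of Theorem~\ref{thm2}, in \S\ref{small}, is independent of the rest.

The device of obtaining Baker domains from rotation domains of maps of the cylinder goes back to Herman~\cite{Her}. It was applied to Newton functions by Buff and R\"uckert~\cite{BR}, in examples where $f$ has the asymptotic value $0$, and studied systematically by Florido and Fagella~\cite{FF}. The new feature of $E$ is the direction in which the orbits move.

\section{An exponential sum}\label{sum}
We write $S(h):=\{x\in\C:|\im x|<h\}$ and $\Delta(r):=\{t\in\C:|t|<r\}$, and put
$$\alpha:=\tfrac12(\sqrt5-1).$$
Since $\alpha$ is a quadratic irrational, $|k|\cdot|e^{2\pi ik\alpha}-1|$ has a positive lower bound for $k\in\Z\setminus\{0\}$. We need a complex form of Arnold's theorem on perturbed rotations~\cite{Arn}; see also Risler~\cite{Ris}. For completeness we prove the form required, using the usual iteration scheme.

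\begin{la}\label{arnold}
For $0<h\leq1$ there exists $\varepsilon>0$ with the following property. Let $\eta(x,t)$ be holomorphic in $S(h)\times\Delta(h)$, with period $1$ in $x$, and let $|\eta|\leq\varepsilon$. Put $T(x,t):=x+\alpha+t+\eta(x,t)$. Then there exist $t_0\in\Delta(h)$ and a univalent map $H:S(h/2)\to S(h)$ such that
$$H(x+1)=H(x)+1\quad\text{and}\quad T(H(x),t_0)=H(x+\alpha).$$
\end{la}

\begin{proof}
Put $\delta_n:=2^{-n-4}h$, $\varepsilon_n:=32^{-n}\varepsilon$, $h_0:=h$ and $h_{n+1}:=h_n-4\delta_n$. Then $h_n$ decreases to $h/2$. Also $\varepsilon_n\delta_n^{-4}\leq(16/h)^4\varepsilon$, so by the choice of $\varepsilon$ we can make $\varepsilon_n\delta_n^{-4}$ as small as we please, for all $n$ at once. Starting with $T_0:=T$, we construct maps
$$T_n(x,t)=x+\alpha+t+\eta_n(x,t),$$
where $\eta_n$ is holomorphic in $S(h_n)\times\Delta(3\varepsilon_n)$, has period $1$ in $x$, and satisfies $|\eta_n|\leq\varepsilon_n$.

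Suppose that $T_n$ is given and write $\eta_n(x,t)=\sum_k e_k(t)e^{2\pi ikx}$. Then $|e_k(t)|\leq\varepsilon_ne^{-2\pi|k|h_n}$. Let $|s|<3\varepsilon_{n+1}$. By Rouch\'e's theorem the equation $t+e_0(t)=s$ has exactly one solution $t=\tau_n(s)$ in $\Delta(2\varepsilon_n)$, and $\tau_n$ is holomorphic. With this value of $t$ we put
$$u(x):=\sum_{k\neq0}\frac{e_k(t)e^{2\pi ikx}}{e^{2\pi ik\alpha}-1}
\quad\text{and}\quad\Phi_n(x):=x+u(x).$$
Then $u(x+\alpha)-u(x)=\eta_n(x,t)-e_0(t)$, and there is an absolute constant $C$ such that
$$\max\{|u|,|u'|\}\leq C\varepsilon_n\delta_n^{-3}\leq\delta_n\quad\text{in }S(h_n-\delta_n).$$
In particular, $|\Phi_n(x)-\Phi_n(y)|\geq\frac12|x-y|$ in this strip. For $x\in S(h_{n+1})$ we have
\begin{multline*}
T_n(\Phi_n(x),t)-\Phi_n(x+\alpha+s)\\
=u(x+\alpha)-u(x+\alpha+s)+\eta_n(x+u(x),t)-\eta_n(x,t).
\end{multline*}
By Cauchy's estimate the right side has modulus at most $2C\varepsilon_n^2\delta_n^{-4}\leq\frac12\varepsilon_{n+1}<\frac12\delta_n$. The image under $\Phi_n$ of the disk of radius $\delta_n$ around $x+\alpha+s$ contains the disk of radius $\frac12\delta_n$ around $\Phi_n(x+\alpha+s)$. Hence
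$$T_{n+1}(x,s):=\Phi_n^{-1}\big(T_n(\Phi_n(x),\tau_n(s))\big)$$
is well defined and differs from $x+\alpha+s$ by at most $\varepsilon_{n+1}$. The difference is holomorphic in $(x,s)$ and has period $1$ in $x$. This completes the inductive step.

By compactness there is a sequence $(t_n)$ with $|t_n|\leq2\varepsilon_n$ and $t_n=\tau_n(t_{n+1})$ for all $n\geq0$. We form $\Phi_n$ with $s=t_{n+1}$ and put $H_n:=\Phi_0\circ\dots\circ\Phi_{n-1}$. In $S(h_n)$ we have $|H_n(x)-x|\leq\sum_j\delta_j=h/8$ and $|H_n'-1|\leq e^{1/8}-1<\frac12$, and in $S(h_{n+1})$ we have $|H_{n+1}-H_n|\leq2\delta_n$. So $(H_n)$ converges uniformly in $S(h/2)$ to a univalent map $H$ into $S(h)$, with $H(x+1)=H(x)+1$. The lemma follows on letting $n\to\infty$ in $T(H_n(x),t_0)=H_n(T_n(x,t_n))$.
\end{proof}

The next lemma is the main step of the construction.

\begin{la}\label{model}
There exist $a>0$, $h>0$, a finite sum
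$$E(w)=\sum_{j=1}^Jc_je^{b_jw},$$
with $c_j\neq0$ and with distinct $b_j$ satisfying $\re b_j=a$ and $b_j-b_1\in2\pi i\Z$, and a univalent map $\psi:S(3h)\to\C$ with $\psi(x+1)=\psi(x)+1$, such that $E$ and $E'$ have no zeros in $\psi(S(3h))$ and
\begin{equation}\label{conj}
N_E(\psi(x))=\psi(x+\alpha)\quad\text{for }x\in S(3h).
\end{equation}
\end{la}

\begin{proof}
Let $\varphi(x):=x+i\sin2\pi x$. Since $\re\varphi'=1$ on $\R$, there is $r\in(0,\alpha/2)$ such that $\re\varphi'>\frac12$ in $S(4r)$. Hence
\begin{equation}\label{bilip}
|\varphi(x)-\varphi(y)|\geq\tfrac12|x-y|\quad\text{for }x,y\in S(4r).
\end{equation}
For $x\in S(2r)$ and $t\in\Delta(2r)$ we may thus define
$$k(x,t):=\frac{\varphi'(x)}{\varphi(x)-\varphi(x+\alpha+t)}
\quad\text{and}\quad b(t):=\int_0^1k(x,t)\,dx.$$

We claim that $b(0)>0$. With $\theta:=2\pi x+\pi\alpha$ and $B:=2\sin\pi\alpha$ we have
$$\varphi(x+\alpha)-\varphi(x)=\alpha+iB\cos\theta$$
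and
$$\varphi'(x)=1+\pi\cot(\pi\alpha)\,iB\cos\theta+\pi iB\sin\theta.$$
Put $Q:=\sqrt{\alpha^2+B^2}$. The mean values over a period of
$$\frac1{\alpha+iB\cos\theta},\qquad\frac{iB\cos\theta}{\alpha+iB\cos\theta}
\qquad\text{and}\qquad\frac{\sin\theta}{\alpha+iB\cos\theta}$$
are $1/Q$, $1-\alpha/Q$ and $0$. Therefore
$$Q\,b(0)=-\pi\cot(\pi\alpha)(Q-\alpha)-1.$$
As $\frac35<\alpha<\frac23$, we have $-\pi\cot\pi\alpha>\pi\tan(\pi/10)>\pi^2/10>0.98$. We also have $B>\sqrt3$, so that $Q>1.8$ and $Q-\alpha>1.1$. This proves the claim. After decreasing $r$ we may assume that $\re b(t)>0$ for $t\in\Delta(2r)$.

The map $x\mapsto e^{2\pi i\varphi(x)}$ takes $S(2r)/\Z$ conformally onto a doubly connected domain $\Omega$ which separates $0$ from $\infty$. The equation
$$G\big(e^{2\pi i\varphi(x)},t\big)=\exp\left(\int_0^xk(y,t)\,dy-b(t)\varphi(x)\right)$$
defines a holomorphic function $G$ without zeros in $\Omega\times\Delta(2r)$, because the right side has period $1$ in $x$. We expand $G$ in powers of $t$, truncate the series, and apply Runge's theorem to the coefficients. This gives polynomials $P_n(\zeta,t)$ in $\zeta$, $1/\zeta$ and $t$ which tend to $G$ locally uniformly in $\Omega\times\Delta(2r)$. Put
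$$E_{n,t}(w):=e^{b(t)w}P_n\big(e^{2\pi iw},t\big).$$
By periodicity,
$$\frac{E_{n,t}'(\varphi(x))}{E_{n,t}(\varphi(x))}\to\frac1{\varphi(x)-\varphi(x+\alpha+t)}$$
uniformly in $S(r)\times\Delta(r)$, and the limit is bounded away from $0$ and $\infty$ there. So for large $n$ and all $t\in\Delta(r)$ neither $E_{n,t}$ nor $E_{n,t}'$ vanishes in $\varphi(S(r))$, and $N_{E_{n,t}}(\varphi(x))-\varphi(x+\alpha+t)\to0$ uniformly. In view of~(\ref{bilip}) we can write, for large $n$,
$$N_{E_{n,t}}(\varphi(x))=\varphi\big(x+\alpha+t+\eta_n(x,t)\big),$$
where $\eta_n$ is holomorphic in $S(r)\times\Delta(r)$, has period $1$ in $x$, and tends to $0$ uniformly. We fix $n$ so large that Lemma~\ref{arnold} applies to $\eta_n$, with $r$ in place of $h$, and obtain $t_0$ and $H$. Then $E:=E_{n,t_0}$, $a:=\re b(t_0)$, $\psi:=\varphi\circ H$ and $h:=r/6$ have the required properties.
\end{proof}

We fix $E$, $\psi$, $a$ and $h$ as in Lemma~\ref{model}. Note that $J\geq2$. For otherwise $N_E(w)=w-1/b_1$ would decrease real parts, whereas $\re N_E^k(\psi(0))\to+\infty$ by~(\ref{conj}). Consequently $E$ has a zero, and
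$$\rho_0:=\frac1\pi\max_{1\leq j\leq J}|\arg b_j|$$
is positive. Since $\re b_j>0$, we have $\rho_0<\frac12$. We shall prove Theorem~\ref{thm1} with this constant.

\section{The construction of $f$}\label{construction}
We first consider finite orders. Let $\ell\in\N$ and $\ell\rho_0<\rho<\infty$, so that
\begin{equation}\label{argb}
|\arg b_j|<\frac{\pi\rho}{\ell}\quad\text{for }1\leq j\leq J.
\end{equation}
We put
$$\sigma:=\frac{1-\rho}{2\rho}\quad\text{and}\quad
\Lambda(z):=\frac1\rho\sum_{n=0}^\infty\frac{z^n}{\Gamma(n/\rho+1-\sigma)}.$$
The asymptotic behavior of the Mittag-Leffler function $\Lambda$ is classical; see~\cite[Chapter~4]{GKMR}. We need only a crude version, and recall its proof.

\begin{la}\label{ml}
As $r\to\infty$ we have, uniformly for $\theta\in\R$,
$$\Lambda(re^{i\theta})=\sum_ms_m^\sigma e^{s_m}+O(\sqrt r).$$
Here $|s_m|=r^\rho$ and $\arg s_m=\rho(\theta+2\pi m)$, and the sum is over those $m\in\Z$ for which $|\arg s_m|<\pi/2$.
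\end{la}

\begin{proof}
There is $\delta>0$, depending only on $\rho$, such that for each $\theta$ we can choose $\beta\in[2\pi/3,3\pi/4]$ with $|\rho(\theta+2\pi m)\pm\beta|\geq\delta$ for all $m\in\Z$. Let $\gamma_R$ consist of the rays $\arg s=\pm\beta$, $|s|\geq R$, and the arc $|s|=R$, $|\arg s|\leq\beta$, oriented by increasing argument. For $z=re^{i\theta}$ and $R>r^\rho$, Hankel's formula $1/\Gamma(y)=(2\pi i)^{-1}\int_{\gamma_R}e^ss^{-y}ds$ gives
$$\Lambda(z)=\frac1{2\pi i\rho}\int_{\gamma_R}\frac{e^ss^{\sigma-1}}{1-zs^{-1/\rho}}\,ds.$$
Let $r\geq2$. When $\gamma_R$ is moved to $\gamma_1$, each pole $s_m$ with $|\arg s_m|<\beta$ contributes $s_m^\sigma e^{s_m}$. The number of these poles is bounded, and a pole with $|\arg s_m|\geq\pi/2$ contributes at most $r^{\rho\sigma}\leq\sqrt r$ in modulus. The integral over $\gamma_1$ is $O(1)$, since by the choice of $\beta$ the denominator is bounded away from $0$ there.
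\end{proof}

For $n\in\N$ put $\Lambda_n(z):=\sum_{k=1}^n\Lambda(e^{2\pi ik/n}z)$. Let $L$ be a multiple of $\ell$ with $L\geq4\rho$. Using principal values for the powers, we define
$$f(z):=\sum_{j=1}^Jc_jb_j^{-\sigma}\Lambda_\ell\big(b_j^{1/\rho}z\big)+\Lambda_L\big((a/2)^{1/\rho}z\big).$$
Then $f$ is entire and $f(e^{2\pi i/\ell}z)=f(z)$. The last term serves only to exclude asymptotic values.

To describe the behavior of $f$, let $A$ be the set of points $\lambda$ on the Riemann surface of the logarithm which satisfy, for some $m\in\Z$ and some $j$, either
$$|\lambda|=|b_j|,\quad\arg\lambda=\arg b_j+\frac{2\pi\rho m}\ell,$$
or
$$|\lambda|=\frac a2,\quad\arg\lambda=\frac{2\pi\rho m}L.$$
By~(\ref{argb}), and since $|b_j|\geq a$, no point is listed twice. The set
$$A(\theta):=\{\lambda\in A:|\arg\lambda+\rho\theta|<\pi/2\}$$
is finite, and its elements are distinct also as complex numbers. For $z=re^{i\theta}$ we define $w=z^\rho$ by $|w|=r^\rho$ and $\arg w=\rho\theta$. Lemma~\ref{ml} gives
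\begin{equation}\label{global}
w^{-\sigma}f(z)=\sum_{\lambda\in A(\theta)}d_\lambda e^{\lambda w}+O\big(\sqrt{|w|}\big),
\end{equation}
where the $d_\lambda$ are nonzero constants and $d_{b_j}=c_j$. Since $L\geq4\rho$, there is always some $\lambda\in A$ with $|\lambda|=a/2$ and $|\arg\lambda+\rho\theta|\leq\pi/4$. Thus
\begin{equation}\label{positive}
\max_{\lambda\in A(\theta)}\re(\lambda w)\geq\frac{a|w|}{2\sqrt2}.
\end{equation}

For $\re w>0$ we put $\kappa(w):=w^{1/\rho}$ and
\begin{equation}\label{defF}
F(w):=w^{-\sigma}f(\kappa(w)).
\end{equation}
If $|\theta|$ is small, then $A(\theta)$ contains all the $b_j$ and is contained in the finite set $\{\lambda\in A:|\arg\lambda|<\pi\}$. Every element $\lambda$ of this set other than the $b_j$ satisfies $\re\lambda<a$. This is clear if $|\lambda|=a/2$. Otherwise $m\neq0$, so that $|\lambda|=|b_j|$ and $|\arg b_j|<|\arg\lambda|<\pi$ by~(\ref{argb}). Hence there is $\delta>0$ such that
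\begin{equation}\label{local}
F(w)=E(w)+O\big(e^{(a-\delta)\re w}\big)
\end{equation}
as $\re w\to+\infty$ in any fixed horizontal strip.

For $\rho=\infty$ we define instead
$$F(w):=E(w)+c\sum_{k=1}^4\exp\big(i^kaw/2\big)\quad\text{and}\quad f(z):=e^{-z/2}F(e^z),$$
where $c\neq0$ is such that $F(0)\neq0$. In this case we put $\sigma:=-\frac12$, $w:=e^z$ and $\kappa(w):=\log w$. Then~(\ref{defF}) and~(\ref{local}) remain valid. So do~(\ref{global}), without error term, and~(\ref{positive}), if $A(\theta)$ is understood to be the set of all exponents occurring in $F$.

The function $|E(w)|e^{-a\re w}$ has period $1$, and so it is bounded away from $0$ and $\infty$ on $\psi(S(2h))$. This set lies in a horizontal strip, and~(\ref{local}) shows that
\begin{equation}\label{growth}
\log|f(\kappa(w))|\sim a|w|\quad\text{as }\re w\to+\infty,\ w\in\psi(S(2h)).
\end{equation}
Thus in both cases the order of $f$ is at least $\rho$. For finite $\rho$ it is at most $\rho$ by~(\ref{global}).

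\section{Newton's method for $f$}\label{newton}
Let $w\in\psi(S(2h))$ have large real part, and let $z=\kappa(w)$. The periodic function $q=q(w):=E'(w)/E(w)$ is bounded away from $0$ and $\infty$ on $\psi(S(2h))$. By Cauchy's estimate,~(\ref{local}) may be differentiated, and so
$$\frac{F'(w)}{F(w)}=q+O\big(e^{-\delta\re w}\big).$$

Suppose first that $\rho<\infty$. By~(\ref{defF}) we have $zf'(z)/f(z)=\rho\,(wF'(w)/F(w)+\sigma)$. Hence $N(z)=z(1-y)$ with
$$y=\frac1{\rho wq}-\frac\sigma{\rho w^2q^2}+O(|w|^{-3}).$$
Thus $N(z)=\kappa(w^*)$, where
$$w^*:=w(1-y)^\rho=w-\frac1q+\left(\sigma+\frac{\rho-1}{2\rho}\right)\frac1{wq^2}+O(|w|^{-2}).$$
The expression in parentheses vanishes, by the choice of $\sigma$.

If $\rho=\infty$, then $f'(z)/f(z)=wF'(w)/F(w)-\frac12$. Hence $N(z)=z-y$ with
$$y=\frac1{wq}+\frac1{2w^2q^2}+O(|w|^{-3}),$$
and so $N(z)=\kappa(w^*)$ with $w^*:=we^{-y}=w-1/q+O(|w|^{-2})$.

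In both cases we have shown that
$$w^*=N_E(w)+O(|w|^{-2}).$$
By periodicity, $\psi(x)-x$ is bounded in $S(2h)$, and $\psi^{-1}$ is defined and has bounded derivative at all points within some fixed distance of $\psi(S(h))$. We put $\chi:=\kappa\circ\psi$ and conclude from~(\ref{conj}) that there are $C,R>0$ such that
$$N(\chi(x))=\chi(T(x)),\quad\text{where}\quad|T(x)-x-\alpha|\leq\frac C{(\re x)^2},$$
for $x\in S(h)$ with $\re x>R$.

As in~\cite[\S3]{BDL}, we absorb the error by using a region that widens slowly. Put $K:=4C/\alpha$, and increase $R$ so that $R>\max\{1,K/h\}$ and $C/R^2<\alpha/2$. Let
$$V_0:=\left\{x:\re x>R,\ |\im x|<h-\frac K{\re x}\right\}.$$
If $x\in V_0$ and $\xi:=\re x$, then $\re T(x)\geq\xi+\alpha/2$ and
$$|\im T(x)|<h-\frac K\xi+\frac C{\xi^2}\leq h-\frac K{\xi+\alpha/2}\leq h-\frac K{\re T(x)}.$$
So $T(V_0)\subset V_0$. Hence the domain $V:=\chi(V_0)$ satisfies $N(V)\subset V$, and $N^k\to\infty$ uniformly in $V$.

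By~(\ref{local}) we have $e^{-b_1n}F(w+n)\to E(w)$ locally uniformly as $n\to\infty$, $n\in\N$. If $\omega$ is a zero of $E$, then by Hurwitz's theorem $F$ has zeros of the form
\begin{equation}\label{zeros}
\omega+n+o(1),\quad n\to\infty.
\end{equation}
In particular $f$ has infinitely many zeros, so that $N$ is transcendental. Therefore $V$ lies in an invariant Baker domain $U$ of $N$.

It remains to count the Baker domains. Let $g(z):=e^{2\pi i/\ell}z$ if $\rho<\infty$, and $g(z):=z+2\pi i$ if $\rho=\infty$. Then $f\circ g=\pm f$ and thus $N\circ g=g\circ N$. So each $g^j(U)$ is an invariant Baker domain. We obtain $\ell$ such domains, or infinitely many if $\rho=\infty$, once we show that $g^j(U)\neq U$ whenever $g^j$ is not the identity.

Suppose that $g^j(U)=U$ for such a $j$. Take $x\in V_0$ and put $w_k:=\psi(T^k(x))$ and $z_k:=\kappa(w_k)$, so that $z_k=N^k(z_0)$. By~(\ref{zeros}) there is a zero of $F$ at bounded distance from $w_k$, and hence a zero of $f$ at distance $O(|\kappa'(w_k)|)$ from $z_k$. This distance is $o(|z_k|)$ if $\rho<\infty$, and $o(1)$ if $\rho=\infty$. Since $U$ contains no zeros of $f$, in both cases
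$$X_k:=\frac{|g^j(z_k)-z_k|}{\dist(z_k,\partial U)}\to\infty.$$
Bara\'nski, Fagella, Jarque and Karpi\'nska~\cite[Corollary~B$'$]{BFJK} proved that every Baker domain of the Newton function of an entire function is simply connected. Thus the hyperbolic metric of $U$ has density at least $1/(2\dist(z,\partial U))$, and the hyperbolic distance between $z_k$ and $g^j(z_k)$ is at least $\frac12\log(1+X_k)$. But $g^j(z_k)=N^k(g^j(z_0))$, so this distance is bounded by the Schwarz--Pick lemma. This is a contradiction.

\begin{rem}
Up to a constant, the factor $w^\sigma$ in $f(z)=w^\sigma F(w)$ is $(dw/dz)^{-1/2}$, as in the Liouville transformation for second order differential equations. Note also that~(\ref{growth}) gives $\log|f(N^k(z))|\sim a\alpha k$ for $z\in V$. So $|f|$ grows exponentially with the number of Newton steps.
\end{rem}

\section{Asymptotic values of $f$}\label{asymptotic}
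For $\rho<\frac12$ the absence of finite asymptotic values follows from Wiman's theorem. The following argument applies to all $\rho$. Suppose that $f(z)\to b\in\C$ along a curve $\gamma$ tending to $\infty$.

Assume first that $\rho<\infty$, or that $\rho=\infty$ and $\re z$ is not bounded above on $\gamma$. Then there are points $z_n=r_ne^{i\theta_n}$ on $\gamma$ for which $\theta_n$ tends to some $\theta$ and the corresponding points $w_n=z_n^\rho$, or $w_n=e^{z_n}$, tend to $\infty$. Let $\kappa_n$ be the corresponding branch of $w^{1/\rho}$ or $\log w$ near $w_n$, so that $\kappa_n(w_n)=z_n$. By~(\ref{positive}),
$$K_n:=\max_{\lambda\in A(\theta)}\big|e^{\lambda w_n}\big|\geq e^{a|w_n|/3}$$
for large $n$. If $\theta'$ is close to $\theta$, then $A(\theta')\supset A(\theta)$. Additional elements $\lambda$ can occur only for $\rho<\infty$. They satisfy $|\arg\lambda+\rho\theta|=\pi/2$, so that $\re(\lambda w_n)=o(|w_n|)$. Hence~(\ref{global}) yields
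$$\frac{f(\kappa_n(w_n+\zeta))}{K_n(w_n+\zeta)^\sigma}
=\sum_{\lambda\in A(\theta)}d_\lambda\frac{e^{\lambda w_n}}{K_n}e^{\lambda\zeta}+o(1),$$
uniformly for $|\zeta|\leq1$. Along a subsequence the right side converges to an exponential sum whose exponents are distinct and whose coefficients are not all zero. This sum does not vanish identically, so it has no zeros on some circle $|\zeta|=s$ with $0<s<1$. As $K_n|w_n|^\sigma\to\infty$, the minimum of $|f|$ on the Jordan curve $\{\kappa_n(w_n+\zeta):|\zeta|=s\}$ tends to $\infty$ along the subsequence. This curve surrounds $z_n$ and therefore meets $\gamma$. Since $f$ is bounded on $\gamma$, this is impossible.

In the remaining case $\rho=\infty$ and $\re z$ is bounded above on $\gamma$. It is also bounded below, because $F(0)\neq0$ implies that $|f(z)|\to\infty$ as $\re z\to-\infty$. So there are points $z_n\to\infty$ on $\gamma$ and integers $k_n$ such that $z_n-4\pi ik_n$ converges. Choose a circle around the limit on which $f\neq b$. For large $n$ its translate by $4\pi ik_n$ meets $\gamma$. Since $f$ has period $4\pi i$, this contradicts the assumption that $f\to b$ along $\gamma$. The proof of Theorem~\ref{thm1} is complete.

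\section{Functions of small growth}\label{small}
We now prove Theorem~\ref{thm2}, by finding arbitrarily large level curves of $|f|$ which $N$ maps into their interior. After a translation of the variable and multiplication of $f$ by a constant, we may assume that $f(0)=1$. We choose $\mu$ strictly between the lower order of $f$ and $\frac1\pi\arctan\frac12$. Then
$$W:=\pi\cot\pi\mu>2\pi.$$
Let $M(r)$ and $m(r)$ be the maximum and minimum of $|f|$ on $|z|=r$, and let $n(r)$ be the number of zeros of $f$ in $|z|\leq r$. Being transcendental and of lower order less than $1$, the function $f$ has infinitely many zeros $a_1,a_2,\dots$. Zeros are always counted with multiplicity.

The following lemma is a variant of the classical $\cos\pi\rho$ theorem. We prove it by the method of Kjellberg~\cite{Kje}.

\begin{la}\label{minmod}
We have $\limsup_{r\to\infty}\big(\log m(r)-Wn(r)\big)=\infty$.
\end{la}

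\begin{proof}
Suppose that $\log m(s)-Wn(s)\leq C$ for $s\geq r_0$, where $C>0$. Put $k(s):=\log(1-s)$ for $0<s<1$ and $k(s):=\log(s-1)-W$ for $s>1$, and let
$$I(x):=\int_x^\infty\frac{k(s)}{s^{1+\mu}}\,ds.$$
The standard formula $\int_0^\infty s^{-1-\mu}\log|1-s|\,ds=(\pi/\mu)\cot\pi\mu$ gives $I(0)=0$. Since $k$ is negative for $s<1+e^W$ and positive for $s>1+e^W$, we have $I\geq0$. Also $x^\mu I(x)\to\infty$ as $x\to\infty$.

Fix $r\geq r_0$, let $R$ be large, and put $L:=\log M(2R)$. We write $f=Pg$, where $P(z):=\prod_{|a_j|\leq R}(1-z/a_j)$. As $|P|\geq1$ on $|z|=2R$, we have $\log|g|\leq L$ in $|z|\leq2R$. Moreover, $g(0)=1$ and $g$ has no zeros in $|z|\leq R$. The Borel--Carath\'eodory inequality thus gives $|\log g(z)|\leq4L|z|/R$ for $|z|\leq R/2$. Let
$$v(s):=\sum_{|a_j|\leq R}k\big(s/|a_j|\big).$$
For $r\leq s\leq R/2$ we obtain
$$v(s)\leq\min_{|z|=s}\log|P(z)|-Wn(s)\leq C+\frac{4Ls}R.$$
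Jensen's formula gives $n(R)\leq2L$ and $\sum_{|a_j|\leq R}\log(R/|a_j|)\leq L$. So for $s>R/2$ we have
$$v(s)\leq\sum_{|a_j|\leq R}\log\frac{R+s}{|a_j|}\leq L+2L\log\left(1+\frac sR\right).$$
It follows that
$$\frac{I(r/|a_1|)}{|a_1|^\mu}\leq\sum_{|a_j|\leq R}\frac{I(r/|a_j|)}{|a_j|^\mu}
=\int_r^\infty\frac{v(s)}{s^{1+\mu}}\,ds\leq\frac C{\mu r^\mu}+\frac{C'L}{R^\mu},$$
where $C'$ depends only on $\mu$. We let $R\to\infty$ through values for which $L/R^\mu\to0$, and find that $x^\mu I(x)\leq C/\mu$ for all large $x$. This is a contradiction.
\end{proof}

For $t>0$ let $D(t)$ be the component of $\{z:|f(z)|<e^t\}$ which contains $0$. These domains increase with $t$ and exhaust the plane. They are bounded, since $m(r)$ is unbounded, and they are simply connected by the maximum principle. The map $f:D(t)\to\Delta(e^t)$ is proper. Its degree $\nu(t)$ is the number of zeros of $f$ in $D(t)$, so $\nu$ is nondecreasing and tends to $\infty$.

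If $t=\log m(r)>0$, then $D(t)\subset\Delta(r)$ and so $\nu(t)\leq n(r)$. By Lemma~\ref{minmod}, the function $t-W\nu(t)$ is therefore not bounded above. Hence there are arbitrarily large $t$ with
\begin{equation}\label{gap}
\nu(t-W/2)=\nu(t+W/2).
\end{equation}
Indeed, otherwise $\nu(t+W)\geq\nu(t)+1$ for all large $t$, which gives $W\nu(t)\geq t-O(1)$.

To exploit~(\ref{gap}) we use a theorem of Grunsky; see~\cite[\S10.9]{Dur}. It states that if $g$ is univalent in $\Delta(1)$, with $g(0)=0$ and $g'(0)=1$, then
$$\left|\log\frac{g(\zeta)}\zeta+\log(1-|\zeta|^2)\right|\leq s:=\log\frac{1+|\zeta|}{1-|\zeta|}.$$
Suppose that $g(\zeta)/\zeta$ is purely imaginary. Then its logarithm has imaginary part at least $\pi/2$ in modulus, and so $s\geq\pi/2$. Since $|\zeta|/(1-|\zeta|^2)=\frac12\sinh s$ and $\sqrt{s^2-\pi^2/4}\leq s-1/s$, we find that in this case
\begin{equation}\label{grunsky}
|g(\zeta)|\geq\frac{\sinh s}2\exp\left(-\sqrt{s^2-\pi^2/4}\right)
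\geq\frac{(1-e^{-2s})e^{1/s}}4\geq\frac14.
\end{equation}
The last step uses $1-e^{-2s}\geq s/(1+s)$ and $e^{1/s}\geq1+1/s$.

In the next lemma we follow Buff and R\"uckert~\cite{BR} in studying $N$ through distortion estimates for the inverse of $\log f$.

\begin{la}\label{trap}
There exists $c>0$ such that if $t$ is sufficiently large and satisfies~$(\ref{gap})$, then
$$N(z)\in D(t)\quad\text{and}\quad|N(z)|\geq c|z|\quad\text{for all }z\in\partial D(t).$$
\end{la}

\begin{proof}
Put $n:=\nu(t)$ and $D:=D(t+W/2)$. Since the degrees agree, $D(t')=\{z\in D:|f(z)|<e^{t'}\}$ for $|t'-t|\leq W/2$. Hence $\partial D(t)=\{z\in D:|f(z)|=e^t\}$. By the Riemann--Hurwitz formula, $D$ and $D(t-W/2)$ both contain exactly $n-1$ critical points of $f$, counted with multiplicity. So $f$ is an unbranched covering of degree $n$ from
$$\Omega:=\{z\in D:|f(z)|>e^{t-W/2}\}$$
onto the annulus $\{\zeta:e^{t-W/2}<|\zeta|<e^{t+W/2}\}$. Every component of $\Omega$ meets the connected set $\partial D(t)\subset\Omega$, so $\Omega$ is connected. Note that $0\notin\Omega$.

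Let $z\in\partial D(t)$. There is a covering map $\Psi:\{v:|\re v|<W/2\}\to\Omega$ with
$$\Psi(0)=z\quad\text{and}\quad f(\Psi(v))=f(z)e^v,$$
and $\Psi(v)=\Psi(v')$ if and only if $v-v'\in2\pi in\Z$. We have
$$N(z)=z-\Psi'(0)\quad\text{and}\quad\partial D(t)=\{\Psi(iy):-\pi n\leq y\leq\pi n\}.$$
The map $\Psi$ is univalent in the rectangle
$$Q_n:=\{v:|\re v|<W/2,\ -\pi n/2<\im v<3\pi n/2\},$$
and also in $-Q_n$. These rectangles have the same conformal radius $R_n$ at $0$. As $n\to\infty$ it tends to $2W/\pi$, the conformal radius of the strip. Since $2W/\pi>4$, there is $c>0$ such that $4/R_n\leq1-c$ if $t$, and hence $n$, is large. As $\Psi$ omits $0$, Koebe's one quarter theorem gives $|\Psi'(0)|\leq4|z|/R_n$. Thus $|N(z)|\geq c|z|$.

The function $\tau\mapsto\log|f(z-\tau\Psi'(0))|$ has derivative $-1$ at $\tau=0$, so $z-\tau\Psi'(0)\in D(t)$ for small $\tau>0$. Suppose that $N(z)\notin D(t)$. Then
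$$z-\tau\Psi'(0)=\Psi(iy)$$
for some $\tau\in(0,1]$ and some real $y$ with $0<|y|\leq\pi n$. One of the rectangles $\pm Q_n$ contains $iy$. Let $p$ be the conformal map of $\Delta(1)$ onto it with $p(0)=0$ and $p'(0)=R_n$. By symmetry $\zeta:=p^{-1}(iy)$ is purely imaginary. The normalized univalent function
$$g:=\frac{\Psi\circ p-z}{R_n\Psi'(0)}$$
satisfies $g(\zeta)=-\tau/R_n$. So $g(\zeta)/\zeta$ is purely imaginary and $|g(\zeta)|<\frac14$, which contradicts~(\ref{grunsky}).
\end{proof}

Choose an increasing sequence $t_n\to\infty$ of values to which Lemma~\ref{trap} applies, and put $D_n:=D(t_n)$. Suppose that $N$ has a cycle $U_0,\dots,U_{p-1}$ of Baker domains. In each $U_j$ the iterates $N^{pk}$ tend locally uniformly to a constant $\zeta_j\in\C\cup\{\infty\}$, and one of these constants, say $\zeta_0$, is $\infty$; see~\cite[\S4]{Ber93}. Let $\gamma_0$ be a compact curve in $U_0$ joining some point $z_0$ to $N^p(z_0)$, and put $\gamma_k:=N^k(\gamma_0)$. Then $\gamma_k$ meets $\gamma_{k+p}$, so the sets
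$$\Gamma_j:=\bigcup_{k\geq0}\gamma_{j+pk},\quad0\leq j\leq p-1,$$
are connected. Moreover, $\Gamma_j$ is unbounded if and only if $\zeta_j=\infty$.

If $\Gamma_j$ is unbounded, then it meets $\partial D_n$ for all large $n$. Since $|N(z)|\geq c|z|$ there, $N(\Gamma_j)$ is also unbounded. By induction all $\zeta_j$ equal $\infty$, so that $\gamma_k$ tends to $\infty$ uniformly as $k\to\infty$.

Now fix $n$ with $\gamma_0\subset D_n$, and let $k$ be the largest integer such that $\gamma_k$ meets $D_n$. The curve $\gamma_k$ also meets $\gamma_{k+p}$, which is disjoint from $D_n$. Hence $\gamma_k$ contains a point $z\in\partial D_n$. By Lemma~\ref{trap} we have $N(z)\in\gamma_{k+1}\cap D_n$, contrary to the choice of $k$. This proves Theorem~\ref{thm2}.

\end{document}
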